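\documentclass{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Prb}{\mathop{\mathbb{P}}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\title{Unconditional Pseudorandom Codes against Polynomial Space\\ with Nearly Optimal Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct secret-key pseudorandom error-correcting codes of length $n$ that fool streaming distinguishers with $S$ bits of memory, for any polynomial $S=S(n)$. No computational assumption is used. The best previous unconditional construction, due to Ghentiyala and Guruswami, handles $S=O(n^{1.5-\zeta})$. Our codes correct any constant fraction $p<1/2$ of errors and carry messages of any length $m\le(1-H(p)-\zeta)n$. Their keys have $O(Sm/n^{1-\zeta}+n\log n)$ bits, where $\zeta>0$ is an arbitrarily small constant, and we show that about $Sm/n$ key bits are necessary. In particular, for short messages a key of nearly linear length withstands nearly quadratic memory.

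The codes are built from clipped sums of secret sparse parities. The analysis rests on a Fourier-analytic bound for branching programs: a parity of $\Theta(\log N)$ secret coordinates, observed with polynomially small bias $\eps$, is pseudorandom for memory up to $N^{1-\zeta}/\eps^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about pseudorandom error-correcting codes is how much of their security can be proved outright. These codes were introduced by Christ and Gunn~\cite{CG}. A party holding the secret key can decode a codeword after a constant fraction of its bits have been flipped. To a party without the key, any polynomial number of codewords look like independent uniform strings. The two requirements pull in opposite directions, since the structure that lets one party decode has to survive noise and yet stay hidden from the other. Codes meeting both yield robust, undetectable watermarks for generative models, as well as robust steganography~\cite{CG,GM}.

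Against all polynomial-time distinguishers, the known constructions~\cite{CG,GM,AACDG,GG} rely on assumptions such as the hardness of learning parity with noise, and some assumption is unavoidable at present. For distinguishers with limited memory one can hope to do without assumptions. Raz~\cite{Raz} showed that learning parities from a stream requires quadratic memory or exponentially many samples, and obtained unconditionally secure encryption as a consequence. Similar bounds are known for sparse parities~\cite{KRT,GRT}, for distinguishing problems~\cite{GKR}, and for noisy samples~\cite{GKLR}.

Ghentiyala and Guruswami~\cite{GG} initiated the study of pseudorandom codes against space-bounded distinguishers. They constructed codes of length $O(n)$ that tolerate a constant error rate and unconditionally fool polynomial-time distinguishers with $O(n^{1.5-\zeta})$ bits of memory. We know of no improvement on this bound. A distinguisher of that size can hold fewer than $\sqrt n$ codewords, which leaves open whether unconditional security is possible for memory $n^{1.5}$, for memory $n^2$, or for an arbitrary polynomial.

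We show that it is possible for every polynomial, even at rates approaching the Shannon capacity. We also determine how long the key must be, up to a factor $n^\zeta$ and an additive $O(n\log n)$.

\subsection{Codes and Space-Bounded Distinguishers}

A \textbf{keyed code} has a randomized encoder and a decoder that share a random key. The encoder keeps no state between messages. Following~\cite{CG}, we ask for three properties:
\begin{itemize}
\item \textbf{Robustness.} The message is recovered after a channel that sees the codeword, but not the key, flips at most a $p$ fraction of the bits.
\item \textbf{Soundness.} A word chosen independently of the key is rejected.
\item \textbf{Pseudorandomness.} A distinguisher that requests encodings of messages of its choice cannot tell them from uniform strings.
\end{itemize}
Our distinguishers are read-once branching programs. They receive one whole codeword at a time, may compute for as long as they like, and retain $S$ bits from one codeword to the next.

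\subsection{Our Results and Techniques}

Let $H$ denote the binary entropy function. Our main result is the following.

\begin{theorem}[Main Result]\label{thm:main-intro}
Fix $p<1/2$ and $\zeta>0$. For all $n\le S\le\poly(n)$ and $1\le m\le(1-H(p)-\zeta)n$, there is an explicit keyed code with $m$-bit messages and $n$-bit codewords that is sound, robust to a $p$ fraction of errors, and pseudorandom for space $S$. Its key has length $O(Sm/n^{1-\zeta}+n\log n)$.
\end{theorem}

More precisely, the distinguisher may see $n^{\Omega(\sqrt{\log n})}$ codewords and has advantage $n^{-\Omega(\sqrt{\log n})}$, while robustness and soundness fail with probability $2^{-n^{\Omega(1)}}$. For messages of constant length, a key of $O(n\log n)$ bits suffices for space $n^{2-\zeta}$, and a key of $O(n^{c-1+\zeta})$ bits suffices for space $n^c$ when $c\ge2$.

A counting argument shows that the tradeoff is essentially the right one for every message length.

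\begin{theorem}\label{thm:lower-intro}
A decodable keyed code with $m$-bit messages and $n$-bit codewords that is pseudorandom for space $S\ge2n$ has key length at least $Sm/(8n)-2$.
\end{theorem}

Our codes follow a known template~\cite{GM,GG}. The encoder sends a random string $a$ together with the values at $a$ of many secret functions. If these values keep an inverse-polynomial correlation when $a$ is corrupted, the decoder can recognize them. A parity of $\Theta(\log n)$ coordinates has this property. One can make such a parity harder to detect by revealing it only with a small bias $\eps$. However, the decoder then needs $1/\eps^2$ values, so $\eps$ cannot be taken below $n^{-1/2}$.

We avoid this conflict by letting each transmitted bit depend on about $1/\eps^2$ secret parities at once. The bias of the bit is $\eps/2$ times their sum, clipped to $[-1/2,1/2]$. The decoder knows the entire sum, and its signal does not weaken as $\eps$ decreases. For the distinguisher we replace the parities by random signs one at a time, and each replacement concerns a single parity observed with bias $\eps$. Thus $\eps$ can be any inverse polynomial, and only the key length pays for it.

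Since the key length is proportional to $1/\eps^2$, matching Theorem~\ref{thm:lower-intro} requires a memory bound that is also proportional to $1/\eps^2$. Garg, Kothari, Liu, and Raz~\cite{GKLR} proved bounds proportional to $1/\eps$ for noisy learning problems, and conjectured the quadratic dependence for general parities. We prove a quadratic bound in the setting that we need.

\begin{theorem}[Main Lemma]\label{thm:lemma-intro}
Fix $\gamma\in(0,1)$. Let a secret parity contain one random entry from each row of an $\ell\times N$ array, where $\ell=\Theta(\log N)$. If $S\ge N$ and $\eps^2S\le N^{1-\gamma}$, then $N^{\Omega(\sqrt{\log N})}$ random arrays, each labelled by the parity with bias $\eps$, are pseudorandom for space $S$.
\end{theorem}

To prove this, we expand the density of the samples in the Fourier basis and cut each high-order term at its $r^\text{th}$ sample. This way of splitting the Fourier expansion of a branching program is due to Reingold, Steinke, and Vadhan~\cite{RSV}, and we use it in the form given by Forbes and Kelley~\cite{FK}. It remains to bound what one memory state can reveal at level $r$. Each set of $r$ samples has a coefficient, and we show that the sets with a noticeable coefficient span a space of dimension roughly $S/N$ over $\mathbb{F}_2$. So there are at most roughly $(S/N)^r$ of them. The squares of the coefficients sum to $O(1)$, so the coefficients sum to roughly $(S/N)^{r/2}$, and the noise multiplies this by $\eps^r$.

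\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions and the splitting lemma. Section~\ref{sec:parity} proves the main lemma. Sections~\ref{sec:header} and~\ref{sec:payload} construct the two pseudorandom sources used by the encoder, and Section~\ref{sec:code} assembles them to prove Theorem~\ref{thm:main-intro}. Theorem~\ref{thm:lower-intro} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:further} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write bits as $\pm1$ and use $\odot$ for the coordinatewise product. An \textbf{error pattern} is a string $e$ that turns $x$ into $x\odot e$, and its \textbf{weight} is its number of $-1$ entries. Logarithms are in base $2$, and $U$ denotes the uniform distribution. We use Hoeffding's inequality~\cite{Hoeffding}: the average of $k$ independent variables, each confined to an interval of length $1$, exceeds its mean by $t$ with probability at most $e^{-2t^2k}$. The same holds for sampling without replacement.

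\subsection{Branching Programs and Sources}

A \textbf{space-$S$ program} of length $T$ over an alphabet $\Sigma$ has layers $0,\dots,T$, each with at most $2^S$ states. It starts in a fixed state $V_0$. On input $(x_1,\dots,x_T)\in\Sigma^T$, its state $V_t$ is an arbitrary function of $t$, $V_{t-1}$ and $x_t$. The final state determines whether it accepts.

A \textbf{source} over $\Sigma$ draws a key once and then emits samples that are independent and identically distributed given the key. It is \textbf{$(S,T,\eta)$-pseudorandom} if every space-$S$ program of length $T$ accepts its samples and uniform samples with probabilities that differ by at most $\eta$.

By averaging, the same bound holds for a random program that is independent of the source. In a reduction we may therefore give the program any other keys, and fresh coins at every layer, at no cost in space.

\subsection{Pseudorandom Codes}

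A keyed code with \textbf{key length} $\kappa$ consists of a distribution on $\kappa$-bit keys and, for each key, a randomized map $\Enc:\pmo^m\to\pmo^n$ and a function $\Dec:\pmo^n\to\pmo^m\cup\{\bot\}$. It is \textbf{explicit} if key generation, encoding and decoding take time $\poly(n)$.

\begin{definition}
In the following, probabilities are over the key and all coins.
\begin{itemize}
\item The code is \textbf{$(p,\eta)$-robust} if $\Prb[\Dec(\mathcal{E}(\Enc(\mu)))\ne\mu]\le\eta$ for every message $\mu$ and every randomized map $\mathcal{E}$, independent of the key, that changes at most $pn$ bits of its input.
\item It is \textbf{$\eta$-sound} if $\Prb[\Dec(x)\ne\bot]\le\eta$ for every fixed $x\in\pmo^n$.
\item It is \textbf{$(S,T,\eta)$-pseudorandom} if the following holds for every space-$S$ program of length $T$ over $\pmo^n$ whose states $v$ are labelled by messages $\mu_v$. The acceptance probability when each $x_t$ is a fresh encoding of $\mu_{V_{t-1}}$, all under the same key, is within $\eta$ of the acceptance probability on uniform input.
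\end{itemize}
\end{definition}

\subsection{Fourier Analysis}

For an array $a\in\pmo^{\ell\times N}$ and $s\in[N]^\ell$, define the \textbf{sparse parity} $\chi_s(a)=\prod_{i=1}^\ell a(i,s_i)$. These functions are orthonormal under the uniform distribution. Throughout, a random $s$ is uniform on $[N]^\ell$. Let
\[
\beta(a):=\E_s[\chi_s(a)]=\prod_{i=1}^\ell\Big(\frac1N\sum_{j=1}^N a(i,j)\Big).
\]
By orthonormality, $\E_a[\beta(a)^2]=N^{-\ell}$.

The next lemma says that a fixed function of $s$ correlates with very few arrays. Estimates of this kind are also the input to the learning lower bounds of~\cite{GRT}.

\begin{lemma}\label{lem:tail}
Let $\sigma:[N]^\ell\to\pmo$ and $F(a)=\E_s[\sigma(s)\chi_s(a)]$. For every $Q\ge2$,
\[
\Prb_a\big[|F(a)|>2(Q/N)^{\ell/2}\big]\le2^{-Q}.
\]
\end{lemma}
\begin{proof}
The hypercontractive inequality~\cite[Chapter 9]{ODonnell} states that a polynomial $F$ of degree at most $\ell$ in uniform signs has $\|F\|_Q\le(Q-1)^{\ell/2}\|F\|_2$. Here $\|F\|_2=N^{-\ell/2}$. Apply Markov's inequality to $|F|^Q$.
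\end{proof}

\subsection{Splitting at Level $r$}

We now state the decomposition of~\cite{RSV,FK} for a general alphabet. Let $\cJ_{r,t}$ be the family of $r$-element subsets of $[T]$ whose largest element is $t$.

\begin{lemma}\label{lem:split}
Let $f:\Sigma^T\to\{0,1\}$ be the acceptance function of a program with states $V_0,\dots,V_T$. Let $\phi_1,\dots,\phi_T:\Sigma\to\pmo$ have mean zero under $U$, and write $\phi_J(x)=\prod_{t\in J}\phi_t(x_t)$. For $\eps\in[0,1]$, let $P$ be the distribution with density $\prod_t(1+\eps\phi_t(x_t))$ relative to $U$. Then, for every $r\ge1$,
\[
\Big|\E_P[f]-\E_U[f]-\sum_{0<|J|<r}\eps^{|J|}\E_U[f\phi_J]\Big|
\le\eps^r\sum_{t=1}^T\sum_v\Big|\E_U\Big[\one_{V_t=v}\sum_{J\in\cJ_{r,t}}\phi_J\Big]\Big|.
\]
\end{lemma}
\begin{proof}
Expand the density and group the sets of size at least $r$ by their first $r$ elements:
\[
\prod_t(1+\eps\phi_t)=\sum_{|J|<r}\eps^{|J|}\phi_J+\eps^r\sum_{t=1}^T\Big(\sum_{J\in\cJ_{r,t}}\phi_J\Big)\prod_{t'>t}(1+\eps\phi_{t'}).
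\]
Multiply by $f$ and take the expectation under $U$. In the $t^\text{th}$ term of the last sum, average first over $x_{t+1},\dots,x_T$. This turns $f\cdot\prod_{t'>t}(1+\eps\phi_{t'})$ into the probability of accepting from $V_t$ when the remaining symbols follow $P$. That probability lies in $[0,1]$ and depends only on $V_t$.
\end{proof}

\section{Fourier Analysis of Noisy Sparse Parities}\label{sec:parity}

The \textbf{parity source with bias $\eps$} has a uniform key $s\in[N]^\ell$. It emits pairs $(a,b)$, where $a\in\pmo^{\ell\times N}$ is uniform and $b\in\pmo$ satisfies $\E[b\mid a]=\eps\chi_s(a)$. The formal version of Theorem~\ref{thm:lemma-intro} is as follows.

\begin{theorem}[Main Lemma]\label{thm:parity}
Let $r,T\ge2$ be integers and let $Q\ge2$ satisfy
\begin{equation}\label{eq:cond}
T^{2r}\le\min\big\{(N/Q)^{\ell/2},\,2^{Q/2}\big\}.
\end{equation}
Put $D=\lceil2S/Q\rceil+1$. Then the parity source with bias $\eps\in[0,1]$ is $(S,T,\eta)$-pseudorandom for
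\[
\eta=2T(\eps^2D)^{r/2}+4T^{1-r}.
\]
\end{theorem}

For samples $(a_1,b_1),\dots,(a_T,b_T)$ and $J\subseteq[T]$, write $a_J=\bigodot_{t\in J}a_t$ and $b_J=\prod_{t\in J}b_t$, and let
\[
\phi^s_J=b_J\,\chi_s(a_J).
\]
Given $s$, the samples have density $\prod_t(1+\eps\phi^s_{\{t\}})$, so Lemma~\ref{lem:split} applies. We first bound the contribution of one layer. The important feature is that the bound does not grow with $T$, although the family may contain about $T^r/r!$ sets.

\begin{lemma}\label{lem:level}
Assume the hypotheses of Theorem~\ref{thm:parity}. Let $V$ be any function of the $T$ samples that takes at most $2^S$ values, and let $\cJ$ be any family of $r$-element subsets of $[T]$. Then
\[
\E_s\sum_v\Big|\E_U\Big[\one_{V=v}\sum_{J\in\cJ}\phi^s_J\Big]\Big|\le\sqrt2\,D^{r/2}+3T^{-r}.
\]
\end{lemma}
\begin{proof}
Let $\sigma_v(s)\in\pmo$ be the sign of the inner expectation, and let $F_v(a)=\E_s[\sigma_v(s)\chi_s(a)]$. The functions $F_v$ are determined by $V$ and $\cJ$, before any sample is drawn, and $|F_v|\le1$. The quantity to be bounded equals
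\begin{equation}\label{eq:max}
\E_U\Big[\sum_{J\in\cJ}b_JF_V(a_J)\Big]\le\E_{a_1,\dots,a_T}\Big[\max_v\sum_{J\in\cJ}|F_v(a_J)|\Big].
\end{equation}
Call $J\in\cJ$ \textbf{heavy for $v$} if $|F_v(a_J)|>2(Q/N)^{\ell/2}$. Since $|\cJ|\le T^r$, condition~\eqref{eq:cond} shows that the sets that are not heavy contribute at most $2T^{-r}$ to each sum in~\eqref{eq:max}.

We first count the heavy sets. View subsets of $[T]$ as vectors in $\mathbb{F}_2^T$. If $J_1,\dots,J_D$ are linearly independent, then $a_{J_1},\dots,a_{J_D}$ are independent uniform arrays. By Lemma~\ref{lem:tail}, these sets are all heavy for a given $v$ with probability at most $2^{-QD}$. Hence the probability that some $v$ has $D$ linearly independent heavy sets is at most
\[
2^S\cdot T^{rD}\cdot2^{-QD}\le2^{S-QD/2}\le2^{-Q/2}\le T^{-2r}.
\]
This event contributes at most $T^{-r}$ to~\eqref{eq:max}. Outside it, the heavy sets for each $v$ span a space of dimension $d\le D-1$. Projection onto some $d$ coordinates is injective on that space and does not increase Hamming weight. So each $v$ has at most $\sum_{i\le r}\binom di\le D^r$ heavy sets.

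Next we bound the sum of squares. The number $F_v(a_J)$ is the inner product of the unit vector $\sigma_v$ with the unit vector $s\mapsto\chi_s(a_J)$. Therefore $\sum_JF_v(a_J)^2$ is at most the largest eigenvalue of the Gram matrix of the latter vectors. Its entries are $\beta(a_{J\triangle J'})$, so for every $v$,
\[
\sum_{J\in\cJ}F_v(a_J)^2\le\Gamma:=1+\sum_{J\ne J'\in\cJ}|\beta(a_{J\triangle J'})|.
\]
For $J\ne J'$ the array $a_{J\triangle J'}$ is uniform. Thus $\E[\Gamma]\le1+T^{2r}N^{-\ell/2}\le2$.

By Cauchy--Schwarz, outside the exceptional event the heavy sets contribute at most $\sqrt{D^r\Gamma}$, simultaneously for all $v$. The expectation of this is at most $\sqrt2\,D^{r/2}$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Apply Lemma~\ref{lem:split} for each $s$ and average. The functions $\phi^s_J$, for $s\in[N]^\ell$ and $J\ne\emptyset$, are orthonormal, and there are at most $T^r$ sets with $0<|J|<r$. By Cauchy--Schwarz and Bessel's inequality,
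\[
\E_s\sum_{0<|J|<r}\big|\E_U[f\phi^s_J]\big|\le N^{-\ell}\sqrt{N^\ell T^r}\le T^{-r}.
\]
By Lemma~\ref{lem:level}, applied to $V_t$ and $\cJ_{r,t}$ for each $t$, the remaining terms contribute at most $T\eps^r(\sqrt2\,D^{r/2}+3T^{-r})$. The total is at most $\eta$.
\end{proof}

Theorem~\ref{thm:lemma-intro} follows by taking $Q=N^{1-\gamma/2}$, $r=\lfloor\sqrt\ell\rfloor$ and $T=\lfloor N^{\gamma r/10}\rfloor$, since then $\eps^2D\le4N^{-\gamma/2}$.

\section{A Source That Can Be Recognized through Noise}\label{sec:header}

We fix the parameters for Sections~\ref{sec:header}--\ref{sec:code}. Let $p\in(0,1/2)$, $\zeta\in(0,1-H(p))$ and $c\ge1$ be constants, let $n$ be sufficiently large, and let $n\le S\le n^c$. Implicit constants may depend on $p$, $\zeta$ and $c$. Choose a constant $\delta\le1/8$, a negative power of two, with
\[
p+3\delta<1/2\qquad\text{and}\qquad H(p+3\delta)\le H(p)+\zeta/3.
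\]
Put $\gamma=\zeta/5$ and $\rho=4\delta$, so that $\rho<1-2(p+\delta)$. The remaining parameters are
\[
\ell=\Big\lfloor\frac{\gamma\log n}{4\log(1/\rho)}\Big\rfloor,\qquad N=\lceil n^{1-\gamma}\rceil,\qquad L=\lceil n^\gamma\rceil,\qquad\theta=\frac{\rho^{\ell+1}}{1024},
\]
\[
Q=n^{1-2\gamma},\qquad D=\lceil2S/Q\rceil+1,\qquad r=\lfloor\sqrt\ell\rfloor,\qquad T=\lfloor n^{\gamma r/4}\rfloor.
\]
Let $R$ be the least power of two with $R^2\ge n^\gamma D$, and let $M=R^2/4$. We record that
\[
\rho^\ell\ge n^{-\gamma/4},\qquad\theta^2L=\Omega(n^{\gamma/2}),\qquad M=O(S/n^{1-3\gamma}),\qquad T=n^{\Theta(\sqrt{\log n})}.
\]
Condition~\eqref{eq:cond} holds because $T^{2r}\le n^{\gamma\ell/2}=2^{O(\log^2n)}$. Moreover $T(D/R^2)^{r/2}\le1/T$. By Theorem~\ref{thm:parity},
\begin{equation}\label{eq:parity}
\text{the parity source with bias $1/R$ is $(S,T,6/T)$-pseudorandom.}
\end{equation}

Define the \textbf{clipping function}
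\[
g(u)=\tfrac12\max\{-1,\min\{1,u/R\}\}.
\]
It is odd, bounded by $1/2$ in absolute value, and $1/(2R)$-Lipschitz.

\begin{definition}
Let $1\le h\le n^{1-2\gamma}$. The \textbf{header source} for $h$ bits has as its key independent uniform elements $s_{j,i}\in[N]^\ell$, for $j\in[hL]$ and $i\in[M]$. Write
\[
u_j(a)=\sum_{i=1}^M\chi_{s_{j,i}}(a).
\]
A sample is $(a,y_1,\dots,y_{hL})$, where $a\in\pmo^{\ell\times N}$ is uniform and, given $a$ and the key, the $y_j\in\pmo$ are independent with means $g(u_j(a))$.
\end{definition}

A sample has $\ell N+hL=o(n)$ bits. The length of the key is
\begin{equation}\label{eq:headerkey}
hL\cdot M\cdot\ell\lceil\log N\rceil=O(hS/n^{1-5\gamma}).
\end{equation}

\begin{lemma}\label{lem:headerpr}
The header source is $(S,T,6nM/T)$-pseudorandom.
\end{lemma}
\begin{proof}
Order the $hLM\le nM$ pairs $(j,i)$. In the $q^\text{th}$ hybrid, the terms $\chi_{s_{j,i}}(a)$ for the first $q$ pairs are replaced by independent uniform signs, drawn afresh for each sample. The initial hybrid is the header source. The final one is uniform, because $g$ is odd.

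Consider two consecutive hybrids, which differ at $(j,i)$. We convert a pair $(a,b)$ into a sample as follows. Generate all terms other than $(j,i)$, and all bits other than $y_j$, in the way common to both hybrids. Let $u$ be the sum of the other $M-1$ terms belonging to $j$, and draw $y_j$ with mean
\[
\frac{g(u+1)+g(u-1)}2+Rb\cdot\frac{g(u+1)-g(u-1)}2.
\]
Each summand has absolute value at most $1/2$, so this is a valid mean.

Suppose $(a,b)$ comes from the parity source with bias $1/R$ and key $s_{j,i}$. Averaging over $b$ gives $y_j$ the mean $g(u+\chi_{s_{j,i}}(a))$, so we obtain the earlier hybrid. If $(a,b)$ is uniform, the mean is $(g(u+1)+g(u-1))/2$, and we obtain the later one. The conversion uses only the other keys and fresh coins, and it treats each sample separately, so it can be absorbed into the transitions of the program. By~\eqref{eq:parity}, the two acceptance probabilities differ by at most $6/T$.
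\end{proof}

We now use a sample to transmit $\nu\in\pmo^h$. Divide $[hL]$ into \textbf{groups} $G_1,\dots,G_h$ of size $L$. The \textbf{header for $\nu$} is obtained from $(a,y)$ by multiplying $y_j$ by $\nu_k$ for every $k$ and every $j\in G_k$. Given a received string $(\tilde a,\tilde y)$, the procedure $\Read$ computes
\[
Z_k=\frac1L\sum_{j\in G_k}\tilde y_j\,g(u_j(\tilde a))\qquad(k\in[h]).
\]
It outputs the signs of the $Z_k$ if every $|Z_k|$ exceeds $\theta$, and outputs $\bot$ otherwise. Call an error pattern for the header \textbf{spread} if its average is at least $\rho$ on each of the $\ell$ rows of the array and on each group.

\begin{lemma}\label{lem:read}
Fix $\nu$ and a spread error pattern $e$. On the header for $\nu$ corrupted by $e$, the procedure $\Read$ outputs $\nu$, except with probability $2^{-n^{\Omega(1)}}$ over the key and the sample. On a uniform string independent of the key, it outputs $\bot$ except with probability $2^{-n^{\Omega(1)}}$.
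\end{lemma}
\begin{proof}
Both $a$ and its corruption $\tilde a$ are uniform. By Hoeffding's inequality, except with probability $4\ell e^{-\sqrt N/2}$, all their row averages have absolute value at most $N^{-1/4}$. Fix such an $a$. Then $|\beta(a)|,|\beta(\tilde a)|\le N^{-\ell/4}$. Since $e$ is spread, $\tau:=\beta(a\odot\tilde a)\ge\rho^\ell$.

We claim that $\Lambda:=\E[g(u_j(a))\,g(u_j(\tilde a))]$, where the expectation is over the key, is at least $\rho^\ell/512$. For random $s$, the pair $(\chi_s(a),\chi_s(\tilde a))$ equals $(x,x')\in\pmo^2$ with probability
\[
\tfrac14\big(1+\beta(a)x+\beta(\tilde a)x'+\tau xx'\big).
\]
This law is within statistical distance $N^{-\ell/4}$ of a pair of uniform signs with correlation $\tau$. Let $\psi(x)=g(x_1+\dots+x_M)$ on $\pmo^M$. Replacing all $M$ pairs and expanding in the Fourier basis, we get
\[
\Lambda+MN^{-\ell/4}\ge\sum_{A\subseteq[M]}\tau^{|A|}\widehat\psi(A)^2\ge\tau\sum_{i=1}^M\widehat\psi(\{i\})^2=\frac\tau M\,\E[u\,g(u)]^2,
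\]
where $u$ is a sum of $M$ uniform signs. For every real $u$ we have $u\,g(u)\ge(u^2-u^4/R^2)/(2R)$. Using $\E[u^2]=M$, $\E[u^4]\le3M^2$ and $M=R^2/4$, we find $\E[u\,g(u)]\ge M/(8R)$. So the right-hand side is at least $\tau/256$. Since $MN^{-\ell/4}=n^{-\Omega(\log n)}$, the claim follows.

With $a$ and $e$ fixed, the $L$ terms of $Z_k$ depend on disjoint parts of the key and on separate coins. They are independent and lie in $[-1/2,1/2]$, and the $j^\text{th}$ has mean $e_j\nu_k\Lambda$. Thus $\E[\nu_kZ_k]\ge\rho\Lambda\ge2\theta$, and $\Prb[\nu_kZ_k\le\theta]\le e^{-2\theta^2L}$. A union bound over $k$ proves the first statement.

For a uniform string, condition on $\tilde a$ and the key. The terms of $Z_1$ are then independent with mean zero, so $\Prb[|Z_1|>\theta]\le2e^{-2\theta^2L}$.
\end{proof}

\section{A Source for Long Messages}\label{sec:payload}

The header spends $L$ bits on each bit that it carries. To reach constant rate, we send only a short nonce in the header and use the nonce to mask a codeword of an ordinary code. Christ and Gunn~\cite{CG} do this with a cryptographic generator. We use bounded independence plus noise instead, which was studied by Haramaty, Lee, and Viola~\cite{HLV}.

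\begin{definition}
Let $h=\lceil n^\gamma\rceil$, $n'\le n$ and $k=\lceil S/\delta\rceil$. The \textbf{payload source} has as its key a function $\Phi:\pmo^h\times[n']\to\pmo$ whose values are $2k$-wise independent and uniform. A sample is $(\nu,w)$, where $\nu\in\pmo^h$ is uniform and $w_i=\Phi(\nu,i)\,\xi_i$ for $i\in[n']$. Here the $\xi_i$ are independent signs, each equal to $-1$ with probability $\delta$.
\end{definition}

We take $\Phi$ to be the first bit of a random polynomial of degree less than $2k$ over the field with $2^{h+\lceil\log n\rceil}$ elements. The key then has length $O(Sn^\gamma)$. The next proof is the argument of Forbes and Kelley~\cite{FK}, with a small noise rate.

\begin{lemma}\label{lem:payloadpr}
The payload source is $(S,T,T^22^{-h}+Tn2^{-S})$-pseudorandom.
\end{lemma}
\begin{proof}
The nonces have the same distribution in both experiments, and they are distinct except with probability $T^22^{-h}$. Fix distinct nonces. By remembering the part of the current sample read so far, we obtain a space-$(S+n)$ program that reads the remaining $Tn'$ bits $x_1,x_2,\dots$ one at a time. Given the key, these bits have density $\prod_t(1+\eps y_tx_t)$, where $\eps=1-2\delta$ and the $y_t$ are values of $\Phi$ at distinct points.

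Apply Lemma~\ref{lem:split} at level $k$ with $\phi_t=y_tx_t$, and average over the key. The terms with $0<|J|<k$ vanish because $\E[y_J]=0$. The products $y_J$ with $|J|=k$ are orthonormal, so for each $t$ and $v$,
\[
\E_y\Big|\sum_{J\in\cJ_{k,t}}y_J\E_U[\one_{V_t=v}\,x_J]\Big|\le\Big(\sum_{J}\E_U[\one_{V_t=v}\,x_J]^2\Big)^{1/2}\le\Prb_U[V_t=v]^{1/2}.
\]
The sum of this over $v$ is at most $2^{(S+n)/2}\le2^S$. The advantage is therefore at most $Tn\cdot e^{-2\delta k}2^S\le Tn2^{-S}$.
\end{proof}

For the ordinary code we use Forney's concatenated codes.

\begin{lemma}[\cite{Forney}]\label{lem:forney}
Fix $q_0<1/2$ and $R_0<1-H(q_0)$. For all large $n'$ there is a binary code of length $n'$ and rate at least $R_0$, with polynomial-time construction, encoding and decoding, that has the following property. For every message and every $q\le q_0$, if each bit is flipped independently with probability $q$, then decoding fails with probability $2^{-\Omega(n')}$.
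\end{lemma}

One decoder serves all $q\le q_0$. Indeed, the inner codes may be taken linear and decoded by lexicographically first coset leaders of minimum weight. The correctable inner error patterns are then closed under taking subsets, so the inner failure probability is nondecreasing in $q$.

\section{The Pseudorandom Code}\label{sec:code}

We can now state Theorem~\ref{thm:main-intro} in full.

\begin{theorem}[Main Result]\label{thm:main}
Fix $p\in(0,1/2)$, $\zeta\in(0,1-H(p))$ and $c\ge1$. For all sufficiently large $n$, all $n\le S\le n^c$ and all $1\le m\le(1-H(p)-\zeta)n$, there is an explicit keyed code with $m$-bit messages, $n$-bit codewords and key length
\[
O\big(Sm/n^{1-\zeta}+n\log n\big)
\]
that is $(p,2^{-n^{\Omega(1)}})$-robust, $2^{-n^{\Omega(1)}}$-sound, and $\big(S,\,n^{\Omega(\sqrt{\log n})},\,n^{-\Omega(\sqrt{\log n})}\big)$-pseudorandom.
\end{theorem}

Call the messages \textbf{short} if $m\le n^{1-2\gamma}$ and \textbf{long} otherwise. Let $h=m$ for short messages and $h=\lceil n^\gamma\rceil$ for long ones. In both cases $h\le\min\{m,n^{1-2\gamma}\}$. Let $n'=n-\ell N-hL=(1-o(1))n$.

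For long messages, let $C$ be the code of Lemma~\ref{lem:forney} with $q_0=p+3\delta$ and $R_0=1-H(p)-2\zeta/3$. Since $m\le R_0n'$, it can encode our messages after padding. Finally, we use a secret permutation and a secret shift to turn adversarial errors into random ones. This device is due to Lipton~\cite{Lipton} and is also used in~\cite{CG}.

\begin{quote}
\begin{center}\textbf{Algorithms for $\Enc$ and $\Dec$.}\end{center}
\textbf{Key.} A uniform permutation $\pi$ of the $n$ coordinates, a uniform $z\in\pmo^n$, a key for the header source for $h$ bits and, for long messages, a key for the payload source. These are all independent.

\textbf{Encoding $\mu$.}
\begin{itemize}
\item[1.] For short messages, set $\nu=\mu$ and let the payload be $n'$ uniform bits. For long messages, draw $(\nu,w)$ from the payload source and let the payload be $w\odot C(\mu)$.
\item[2.] Draw a sample from the header source and form the header for $\nu$.
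\item[3.] Let $X$ be the header followed by the payload. Output $z\odot\pi(X)$.
\end{itemize}
\textbf{Decoding $\tilde x$.}
\begin{itemize}
\item[1.] Compute $\pi^{-1}(z\odot\tilde x)$ and apply $\Read$ to its header. If the result is $\bot$, output $\bot$. Otherwise call the result $\nu$.
\item[2.] For short messages, output $\nu$. For long messages, multiply the payload by $\Phi(\nu,\cdot)$ and apply the decoder of $C$.
\end{itemize}
\end{quote}

The analysis has two parts. Replacing the two sources by uniform samples makes every codeword uniform, which gives pseudorandomness. The permutation spreads the errors, which allows both the header and the payload to be decoded.

\begin{lemma}\label{lem:codepr}
The code is $(S,T,n^{-\Omega(\sqrt{\log n})})$-pseudorandom.
\end{lemma}
\begin{proof}
Take a program whose states are labelled by messages. Its next codeword is determined by its current state, the next sample of the header source, and randomness independent of that source. So we may regard it as a random space-$S$ program reading the header source. By Lemma~\ref{lem:headerpr}, replacing those samples by uniform ones changes its acceptance probability by at most $6nM/T$. For long messages we then replace the samples of the payload source in the same way, using Lemma~\ref{lem:payloadpr}.

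After these replacements the payload is uniform, and the header is uniform given $\nu$ and the payload. Hence each codeword is uniform and independent of the past, whichever message was requested. Since $M\le\poly(n)$ and $T=n^{\Theta(\sqrt{\log n})}$, the total change is $n^{-\Omega(\sqrt{\log n})}$.
\end{proof}

\begin{lemma}\label{lem:coderobust}
The code is $(p,2^{-n^{\Omega(1)}})$-robust and $2^{-n^{\Omega(1)}}$-sound.
\end{lemma}
\begin{proof}
Fix a message $\mu$ and a channel. Because of $z$, a single codeword is independent of $\pi$, the keys of the sources and the coins of the encoder, taken together. The same is then true of the error pattern chosen by the channel. The decoder thus obtains $X\odot e$, where $e$ is independent of the keys of the sources and the coins, has weight at most $pn$, and is uniform among patterns of its weight.

By Hoeffding's inequality, a fixed set of $t$ positions contains more than $(p+\delta)t$ errors with probability at most $e^{-2\delta^2t}$. Every row and every group has at least $n^\gamma$ positions. So $e$ is spread on the header except with probability $2^{-n^{\Omega(1)}}$, and Lemma~\ref{lem:read} shows that $\nu$ is recovered except with probability $2^{-n^{\Omega(1)}}$. This proves robustness for short messages.

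For long messages, let $e'$ be the product of $\xi$ and the restriction of $e$ to the payload. Whenever $\nu$ is recovered, the decoder of $C$ is given $C(\mu)\odot e'$. By a union bound, it suffices to show that this word is decoded correctly with high probability. The weight of $e'$ is at most $(p+3\delta)n'$ except with probability $2^{-\Omega(n)}$, and $e'$ is uniform among patterns of its weight. For each $j\le(p+3\delta)n'$, independent flips with probability $j/n'$ produce weight exactly $j$ with probability at least $1/(n'+1)$. By Lemma~\ref{lem:forney}, a uniform pattern of weight $j$ therefore causes failure with probability at most $(n'+1)2^{-\Omega(n')}$.

For soundness, fix $x$. Then $\pi^{-1}(z\odot x)$ is uniform and independent of the key of the header source, so the second statement of Lemma~\ref{lem:read} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
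All the algorithms take time $\poly(n)$. By Lemmas~\ref{lem:codepr} and~\ref{lem:coderobust}, only the key length remains. The pair $(\pi,z)$ takes $O(n\log n)$ bits. By~\eqref{eq:headerkey} and $h\le m$, the header key takes $O(Sm/n^{1-\zeta})$ bits. The payload key is present only when $m>n^{1-2\gamma}$, and then its length is $O(Sn^\gamma)=O(Sm/n^{1-3\gamma})$.
\end{proof}

\section{A Lower Bound on the Key Length}\label{sec:lower}

Theorem~\ref{thm:lower-intro} follows from a unicity argument in the style of Shannon: about $\kappa/m$ codewords are enough to rule out every key if the words are random.

\begin{theorem}\label{thm:lower}
Suppose a keyed code with $m$-bit messages, $n$-bit codewords and key length $\kappa$ is $(0,1/32)$-robust and $(S,T,1/3)$-pseudorandom, where $S\ge2n$ and $T\ge S/n$. Then $\kappa\ge Sm/(8n)-2$.
\end{theorem}
\begin{proof}
Let $t=\lceil4(\kappa+2)/m\rceil$ and choose independent uniform messages $\mu_1,\dots,\mu_t$. Consider the program that requests these messages and stores the answers $x_1,\dots,x_t$. It accepts if some key satisfies $\Dec(x_i)=\mu_i$ for all but at most $t/8$ indices $i$. It uses space $tn$.

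On genuine codewords, the true key fails on at most $t/32$ indices in expectation, so the program accepts with probability at least $3/4$. On uniform words, a fixed key succeeds at each index independently, with probability at most $2^{-m}$. Since $H(1/8)<5/8$, the program accepts with probability at most
\[
2^\kappa\cdot2^{H(1/8)t}\cdot2^{-7mt/8}\le2^{\kappa-mt/4}\le1/4.
\]
Some fixed choice of the messages therefore gives advantage at least $1/2$. This contradicts pseudorandomness unless $t>S/n$. Hence $4(\kappa+2)/m>S/n-1\ge S/(2n)$.
\end{proof}

This distinguisher searches over all keys. The bound is thus a statement about branching programs, and does not apply to distinguishers that are also limited in running time.

\section{Further Work}\label{sec:further}

We prove security for $n^{\Omega(\sqrt{\log n})}$ codewords. The square root comes from condition~\eqref{eq:cond} and may be an artifact of the analysis. Going beyond $n^{O(\log n)}$ codewords would need a different code, because a distinguisher can then test every parity of logarithmic size in turn. We do not know whether a code of constant rate can withstand polynomial memory and $2^{n^{\Omega(1)}}$ codewords unconditionally.

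Our robustness guarantee is that of~\cite{CG}, in which the channel sees a single codeword. Alrabiah et al.~\cite{AACDG} consider adversaries that see many codewords and may query the decoder. It would be interesting to meet their definitions against bounded memory.

Finally, Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor $n^\zeta$ and an additive $O(n\log n)$. Is a key of $O(S)$ bits enough at constant rate?

\end{document}
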